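\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Bl}{Bl}
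\DeclareMathOperator{\Crit}{Crit}

\begin{document}
\title{Global resolution of arc-quasianalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function on a connected open subset of $\IR^n$ which solves a nontrivial
equation $G(x,f(x))=0$ in a quasianalytic class. Bierstone, Milman and Valette showed
that, if $f$ is arc-quasianalytic, then local blowings-up make it quasianalytic. We prove
that a single locally finite sequence of \emph{global} blowings-up suffices, and that $f$
need only be assumed $\cC^\infty$ along polynomial arcs. Moreover, near any compact set,
$f$ can be made $\cC^\infty$ by global blowings-up that do not modify the set where it is
already $\cC^\infty$. In every non-analytic quasianalytic Denjoy-Carleman class, the
equation cannot be replaced by the assumption that the graph is sub-quasianalytic, even
if local blowings-up are allowed.
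\end{abstract}

\maketitle

\section{Introduction}

A function is \emph{arc-analytic}, in the terminology of Kurdyka \cite{K}, if its
composite with each analytic arc is analytic. There are two kinds of resolution theorem
for such functions. If the graph is subanalytic, then the function can be made analytic
by local blowings-up \cite[Thm.\,1.4]{BMarc}. If the function is a root of a nonzero
\emph{polynomial} with analytic coefficients, then global blowings-up suffice
(\cite{BMarc}; see also \cite{P}, \cite[Thm.\,1.1]{KP}), and Kurdyka and Parusi\'nski
showed that the centres can be chosen in the non-analyticity locus \cite[Thm.\,1.2]{KP}.

Let $\cQ$ be a quasianalytic class (Section \ref{sec:quasian}). Bierstone, Milman and
Valette \cite{BMV} proved a theorem of the first kind for $\cQ$: an arc-quasianalytic
solution of a nontrivial quasianalytic equation becomes quasianalytic on the members of a
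locally finite covering by finite sequences of local blowings-up. The later results on
quasianalytic equations \cite{BBB} and morphisms \cite{BB} are also local, and involve
power substitutions as well. This paper establishes theorems of the second kind, under
the hypotheses of \cite{BMV}.

By a \emph{centre} we mean a closed nowhere dense $\cQ$-submanifold. A \emph{tower} is a
finite composite of blowings-up with such centres; thus all its blowings-up are global.
A tower is \emph{admissible} if each centre has normal crossings with the exceptional
divisor created so far. A \emph{locally finite (admissible) tower} is a proper mapping
which is an (admissible) tower over every relatively compact open set.

\begin{definition}
A function $f$ on a $\cQ$-manifold is \emph{arc-quasianalytic} if $f\circ\g$ is of class
$\cQ$ for every arc $\g$ of class $\cQ$. It is \emph{blow-quasianalytic} if $f\circ\s$ is
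of class $\cQ$ for some locally finite tower $\s$. We write $S(f)$ for the set of points
near which $f$ is not $\cC^\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $U\subset\IR^n$ be open and connected, and let $f:U\to\IR$ satisfy
$G(x,f(x))\equiv0$, where $G\in\cQ(U\times\IR)$ is not identically zero. The following
are equivalent:
\begin{enumerate}
\item $f$ is arc-quasianalytic;
\item $f\circ\g$ is $\cC^\infty$ for every polynomial arc $\g$ in $U$;
\item there is a locally finite admissible tower $\s:U'\to U$ such that $f\circ\s$ is of
class $\cQ$.
\end{enumerate}
\end{theorem}

As in resolution of singularities, one would like to leave the regular points untouched.
This is possible for the functions of Theorem \ref{thm:main}, and in fact for all
blow-quasianalytic functions.

\begin{theorem}\label{thm:smooth}
Let $f$ be a blow-quasianalytic function on an open set $U\subset\IR^n$, and let $W$ be a
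relatively compact open subset of $U$. Then there is an admissible tower $\tau:P\to W$,
all of whose centres lie over $S(f)$, such that $f\circ\tau$ is $\cC^\infty$. In
particular, $\tau$ is an isomorphism over $W\setminus S(f)$.
\end{theorem}

If $\cQ$ consists of the $\cC^\infty$ functions locally definable in a polynomially
bounded $o$-minimal structure, then $f\circ\tau$ is of class $\cQ$. The same is true in
the analytic class, because a $\cC^\infty$ function that is analytic on lines is analytic
\cite{BS}. In that class, Theorem \ref{thm:main} removes the assumption that $G$ is a
polynomial in $y$, and Theorem \ref{thm:smooth} applies even to the functions in
\cite[\S1.3]{KP} that cannot be made analytic by blowing up a coherent ideal.

The last theorem disproves two natural strengthenings. The equation in Theorem
\ref{thm:main} cannot be replaced by the hypothesis of a sub-quasianalytic graph, and
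$\cC^\infty$ cannot be replaced by $\cQ$ throughout Theorem \ref{thm:smooth}.

\begin{theorem}\label{thm:ex}
Let $\cQ$ be a quasianalytic Denjoy-Carleman class other than the analytic class.
\begin{enumerate}
\item There is an arc-quasianalytic function $f\in\cC^\infty(\IR^2)$ whose graph is the
image of a proper $\cQ$-mapping $\IR^2\to\IR^3$, but which cannot be made quasianalytic
by a locally finite covering by finite sequences of local blowings-up.
\item There is a function $f\in\cC^\infty(\IR^3)$, of class $\cQ$ outside $0$, which
becomes quasianalytic after blowing up a line, but not after any tower over a
neighbourhood of $0$ whose centres lie over $0$.
\end{enumerate}
\end{theorem}

For a polynomial equation, one can begin by transforming the discriminant to normal
crossings, as in \cite{P}, \cite{KP} and, for quasianalytic coefficients, \cite{N}. No
discriminant is available here. From \cite{BMarc} and \cite{BMV} we borrow the reduction
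to a $y$-regular equation, the Tschirnhaus transformation, and the induction on the order
by division of the root by a monomial. The new point is to truncate the coefficients of
the equation. This gives a single globally defined ideal, whose principalization lowers
the order everywhere at once. Theorem \ref{thm:smooth} is proved by removing the unwanted
centres from a given tower, by induction on their dimension.

We do not prove that each centre in Theorem \ref{thm:smooth} can be chosen in the singular
locus of the \emph{current} transform of $f$, as it can in \cite{KP} for analytic
polynomial equations. We also leave open whether a function as in Theorem
\ref{thm:ex}(2) can satisfy a quasianalytic equation.

\section{Quasianalytic classes}\label{sec:quasian}

Our classes are those of \cite{BMsel}, \cite[\S2]{BMV}. Thus $\cQ$ consists of a sheaf of
algebras of $\cC^\infty$ functions on each $\IR^n$. It contains the polynomials, is
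preserved by composition, and has the following properties.
\begin{enumerate}
\item \emph{Division.} A function of class $\cQ$ that vanishes on a hyperplane $x_i=a$ is
the product of $x_i-a$ and a function of class $\cQ$.
\item \emph{Inversion.} The inverse function theorem holds in $\cQ$.
\item \emph{Quasianalyticity.} A germ of class $\cQ$ with zero Taylor series is zero.
\end{enumerate}
Then $\cQ$ is closed under differentiation and satisfies the implicit function theorem.
The germs at a point form a local integral domain. We write $\hat h_a$ for the Taylor
series of $h$ at $a$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A $\cQ$-function on a connected manifold which is flat at one point is zero.
\item Let $V$ be an open cube centred at $0$. If $h\in\cQ(V)$ and $x^\al$ divides
$\hat h_0$, then $h\in x^\al\cQ(V)$.
\item The order of vanishing of a $\cQ$-function along a smooth hypersurface $H$ is
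locally constant on $H$.
\item In the ring of germs at $0$, a nonzero principal ideal is generated by a member of
any given generating set. If a product of ideals is generated by a monomial, then so is
each factor.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of flat points is open and closed, which gives (1). For (2) and (3), apply (1) on
coordinate hyperplanes and divide by one coordinate at a time. The first part of (4)
holds in any local ring. If $\cI\cJ=(x^\al)$, it gives $a\in\cI$ and $b\in\cJ$ with
$(ab)=(x^\al)$. Then $\cI b\subset(ab)$, so $\cI=(a)$. Since $\hat a_0$ divides $x^\al$,
(2) shows that $a$ is a monomial times a unit.
\end{proof}

\section{Resolution of singularities}\label{sec:res}

An \emph{ideal} on a $\cQ$-manifold will mean a sheaf of ideals with no zero stalk,
locally generated by a possibly infinite family of sections. We write $V(\cI)$ for the
zero set of $\cI$, and $\cI_C$ for the ideal of a submanifold or divisor $C$. If $\cI$ is
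finitely generated, $|\cI|$ denotes the sum of the absolute values of local generators.
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to bounded positive
factors. A \emph{divisor} has simple normal crossings, and its \emph{components} are
connected closed smooth hypersurfaces. A centre may be a hypersurface; the blowing-up is
then the identity, but the centre is included in the exceptional divisor.

\begin{theorem}[principalization]\label{thm:res}
Let $\cI$ be an ideal on a $\cQ$-manifold $M$, and let $E$ be an ordered divisor, regarded
as an initial exceptional divisor. Over every open $W\Subset M$, there is an admissible
tower $\s=\s_1\circ\cdots\circ\s_r$ with the following properties. Put $\cI_0=\cI$, and
let $\cI_j$ be the quotient of $\s_j^*\cI_{j-1}$ by the ideal of the exceptional divisor
of $\s_j$. Then the centre of $\s_j$ lies in $V(\cI_{j-1})$, and $\cI_r=(1)$. These
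towers are compatible with restriction to open subsets, up to blowings-up with empty
centre.
\end{theorem}

This is the canonical resolution of the marked ideal $(\cI,1)$ of Bierstone and Milman
\cite{BMinv}, \cite{BMsel}, \cite{BMfunct}; for infinitely many generators, see
\cite[\S3]{BMV}. In particular, $\s^*\cI$ is locally generated by a monomial in the
exceptional divisors. By the last assertion, the towers glue to a locally finite tower
over $M$.

\begin{remark}\label{rem:lift}
(1) Let $\psi:Y\to M$ be a $\cQ$-mapping and $C\subset M$ a centre such that
$\psi^{-1}(C)$ is nowhere dense. By Lemma \ref{lem:basic}(4), $\psi$ lifts uniquely to
the blowing-up $\Bl_CM$ on the open set where $\psi^*\cI_C$ is principal. Every germ of a
$\cQ$-arc lifts as well; for an arc in $C$, choose a constant normal direction in a chart.

(2) Given two towers over $M$, we can principalize in turn the pull-backs of the centres
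of the first, and so prolong the second to a locally finite tower that factors through
the first.

(3) If $\cJ$ is finitely generated and $V(\cJ)\subset V(h)$ near a point, then
$|h|^k\lesssim|\cJ|$ near that point, for all large $k$. This \L ojasiewicz inequality
follows by principalizing $h\cJ$.
\end{remark}

\begin{lemma}\label{lem:hyp}
Let $H\subset M$ be a closed smooth hypersurface which is a union of components of a
divisor $E$, and let $\cJ$ be an ideal on a neighbourhood of $H$. Over every relatively
compact open subset of $M$, there is a tower, admissible with respect to $E$, such that:
\begin{enumerate}
\item the centres lie over $V(\cJ)$, and are nowhere dense subsets of the successive
strict transforms of $H$;
\item near the final strict transform $H'$, the pull-back of $\cJ$ is a monomial in $H'$
and the exceptional divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(3), $\cJ=\cI_H^m\cJ_0$, where $m$ is locally constant on $H$ and
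$\cJ_0|_H$ has no zero stalk. Apply Theorem \ref{thm:res} to $\cJ_0|_H$ and the trace on
$H$ of the other components of $E$, and blow up $M$ with the same centres. At each step,
define $\cJ_j$ by dividing the pull-back of $\cJ_{j-1}$ by the exceptional ideal.
Inductively, $\cJ_j$ restricts to the $j$th transform of $\cJ_0|_H$ on the strict
transform of $H$. So the next centre lies in $V(\cJ_j)$, and the next division is
possible. At the end, $\cJ_r=(1)$ near $H'$.
\end{proof}

\section{Preliminary lemmas}\label{sec:prelim}

From now on, an \emph{arc} in $M$ is a germ at $0\in\IR$ of a $\cQ$-mapping to $M$. A
function $G(x,y)$ is \emph{$y$-regular of order $d$} at $(a,b)$ if $G(a,\cdot)$ vanishes
to order exactly $d<\infty$ at $b$.

\begin{definition}
A set $\cA$ of arcs in $M$ is \emph{dense} if every finite jet of an arc in $M$ is the
jet of a member of $\cA$. A function on an open subset $V$ of $M$ is \emph{$\cA$-smooth}
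if it is $\cC^\infty$ along each $\g\in\cA$ with $\g(0)\in V$.
\end{definition}

For example, the polynomial arcs in an open subset of $\IR^n$ form a dense set.

\begin{lemma}\label{lem:dense}
Let $\cA$ be dense. If $\cI$ is an ideal, then the members of $\cA$ not contained in
$V(\cI)$ form a dense set. If $\s$ is a locally finite tower, then the arcs $\g$ with
$\s\circ\g\in\cA$ form a dense set.
\end{lemma}

\begin{proof}
Let $\g$ be an arc, $k\in\IN$, and $h$ a nonzero germ in $\cI$ at $\g(0)$. In a chart,
$h(\g(t)+t^{k+1}v)$ is not identically zero in $(t,v)$, since $V(h)$ is nowhere dense.
For some $v$, it therefore has finite order in $t$. A member of $\cA$ that approximates
$\g(t)+t^{k+1}v$ to high order proves the first assertion.

For the second, it is enough to treat one blowing-up and, as above, an arc $\g$ having
finite order of contact $e$ with the exceptional divisor. The coordinates of a lift are
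coordinates downstairs, or quotients of these by a coordinate of order $e$. Hence an arc
with the same $(k+e)$-jet as $\s\circ\g$ lifts to an arc with the same $k$-jet as $\g$.
\end{proof}

The next lemma is a connectedness argument from \cite[\S4]{BMV}.

\begin{lemma}\label{lem:limit}
Let $g$ be continuous on $(0,\ep)^n$. Let $F$ be continuous on a neighbourhood of
$\{0\}\times\IR$ in $\IR^n\times\IR$, and suppose that $F(0,\cdot)$ has isolated zeros and
that $F(x,g(x))=0$ whenever this is defined. Then $g$ has a limit in $[-\infty,\infty]$
at $0$.
\end{lemma}

\begin{proof}
Otherwise, choose $c$ strictly between the lower and upper limits, with $F(0,c)\ne0$. By
connectedness, $g$ takes the value $c$ arbitrarily near $0$. This contradicts the
continuity of $F$ at $(0,c)$.
\end{proof}

Let $d\geq2$, and consider a function
\begin{equation}\label{eq:F}
F(x,y)=\sum_{i=0}^{d-2}c_i(x)y^i+\rho(x,y)y^d,
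\end{equation}
where the $c_i$ and $\rho$ are of class $\cQ$ near the origin, each $c_i(0)=0$, and
$\rho(0,0)\neq0$. Put $c_{d-1}=0$ and $c_d=\rho(\cdot,0)$. We define
\begin{equation}\label{eq:ideals}
\fa=\big(c_i^{d!/(d-i)}\big)_{i\le d-2},\qquad \fc_i=(c_i)+\fa^d,\qquad
\fb=\prod(\fm+\fm'),
\end{equation}
where $\fm$ and $\fm'$ run over all formal products of at most $2d$ factors from the list
$\fa,\fc_0,\ldots,\fc_d$. The term $\fa^d$ in $\fc_i$ is the truncation mentioned in the
introduction. It ensures that $V(\fb)=V(\fa)$.

\begin{lemma}\label{lem:key}
Suppose that $\fb$ is generated by a monomial at $0$. Let $h$ be a continuous
$\cA$-smooth function near $0$, where $\cA$ is dense, such that $h(0)=0$ and
$F(x,h(x))\equiv0$. Then there exist $\g,\delta\in\IN^n$ such that:
\begin{enumerate}
\item $|h|+|\fa|\asymp|x^\g|$ near $0$;
\item $x^\delta$ generates the ideal $(c_ix^{i\g})_{i\le d}$, and
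$F'(x,y):=x^{-\delta}F(x,x^\g y)$ is of class $\cQ$ near $\{0\}\times\IR$;
\item $x^{-\g}h(x)$ has a finite limit $y_0$ at $0$, and $F'$ is $y$-regular of order
less than $d$ at $(0,y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(4), $\fa=(x^\al)$ with $\al\ne0$, and $\fc_i=(x^{\be_i})$ with
$\be_d=0$. Moreover, any two sums of at most $2d$ of the vectors $\al,\be_i$ are
comparable in the componentwise order. Clearing denominators, we see that
$$
\Lambda=\{\al\}\cup\{\g_{ij}:0\le i<j\le d\},\qquad \g_{ij}=\frac{\be_i-\be_j}{j-i},
$$
is totally ordered.

\smallskip\noindent\emph{The size of $h$.}
On a small cube $O=(0,\ep)^n$, put $u=\max(|h|,x^\al)$. Consider a point of $O$ where
$|h|>x^\al$, and let $i<j$ index two terms of largest absolute value in the sum
$F(x,h(x))=0$. These terms are within a factor $d$ of each other, so both are
$\gtrsim|\rho h^d|\gtrsim x^{d\al}$. Since $|h|\le1$, it follows that
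$|c_i|\gtrsim x^{d\al}$. Hence $|c_i|\asymp|c_i|+x^{d\al}\asymp x^{\be_i}$, and likewise
for $j$. Therefore $x^{\be_i}|h|^i\asymp x^{\be_j}|h|^j$; that is,
$|h|\asymp x^{\g_{ij}}$, with constants independent of the point.

For some $C$, the cube $O$ is thus covered by the relatively closed sets
$$
\{x\in O: C^{-1}\le u(x)/x^\g\le C\},\qquad \g\in\Lambda.
$$
Since $\Lambda$ is totally ordered, these sets are disjoint when $\ep$ is small. As $O$
is connected, $u\asymp x^\g$ on $O$ for a single $\g\in\Lambda$.

For positive integers $w_1,\ldots,w_n$, there is an arc in $\cA$ of the form
\begin{equation}\label{eq:test}
x_i(t)=t^{w_i}(1+O(t)),\qquad i=1,\ldots,n.
\end{equation}
Since $h$ is $\cC^\infty$ along this arc, $u(x(t))$ is comparable to an integer power of
$t$ as $t\to0^+$. So $\langle\g,w\rangle\in\IZ$ for all such $w$, and $\g\in\IZ^n$. Since
$x^\al\le u$ and $u$ tends to $0$, we have $0\le\g\le\al$ and $\g\neq0$.

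\smallskip\noindent\emph{The transformed equation.}
As $\g\le\al$, we have $\fa^d\subset(c_dx^{d\g})$. Hence
$$
(c_ix^{i\g})_{i\le d}=\sum_i\fc_i\,x^{i\g}=(x^{\be_i+i\g})_{i\le d}.
$$
These exponents are pairwise comparable, because
$(\be_i+i\g)-(\be_j+j\g)=(j-i)(\g_{ij}-\g)$. Let $\delta$ be the least of them, and put
$c_i'=c_ix^{i\g-\delta}$. The $c_i'$ are of class $\cQ$, one of them is a unit, and
$$
F'(x,y)=\sum_{i\le d-2}c_i'(x)y^i+x^{d\g-\delta}\rho(x,x^\g y)y^d.
$$
This proves (2). Also, $F'(0,y)=\sum_{i\le d}c_i'(0)y^i$ is a nonzero polynomial with no
term in $y^{d-1}$.

\smallskip\noindent\emph{The transformed root.}
By Lemma \ref{lem:limit}, $x^{-\g}h$ has a limit at $0$ in each open orthant. Its limit
$y_0$ in $O$ is finite. Any other orthant is joined to $O$ by an arc \eqref{eq:test} with
all $w_i\in\{1,2\}$. Along this arc, $x^{-\g}h$ is a $\cC^\infty$ function divided by a
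power of $t$. It is bounded for $t>0$, so it extends continuously across $t=0$. All the
limits are therefore equal, and $x^{-\g}h\to y_0$ as $x\to0$ with $x^\g\ne0$.

If $y_0=0$, then $u\asymp x^\g$ forces $\g=\al$. So either $y_0\ne0$ or $\g=\al$, and (1)
follows in both cases.

Finally, suppose that $F'(0,y)$ vanishes to order $d$ at $y_0$. Then
$F'(0,y)=c_d'(0)(y-y_0)^d$. The coefficient of $y^{d-1}$ gives $y_0=0$, hence $\g=\al$;
and $c_d'(0)\neq0$ gives $\delta=d\al$. Thus $x^{(d-i)\al}$ divides each $c_i$, so
$x^{d!\al}$ divides $x^\al$. This is impossible, which proves (3).
\end{proof}

We next prepare for Theorem \ref{thm:smooth}. Let $\vp:X\to U\subset\IR^n$ be a tower,
and suppose that $g=f\circ\vp$ is of class $\cQ$. In a chart of $X$, let $\Delta$ and
$(a_{ki})$ be the determinant and the adjugate of the Jacobian matrix of $\vp$. Define
$\cQ$-functions $g_\be$, $\be\in\IN^n$, by
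$$
g_0=g,\qquad g_{\be+e_i}=\sum_k a_{ki}\big(\Delta\,\p_kg_\be-2|\be|\,g_\be\,\p_k\Delta\big).
$$
By the chain rule,
\begin{equation}\label{eq:gbeta}
g_\be=\Delta^{2|\be|}\,(\p^\be f)\circ\vp\qquad\text{outside }\vp^{-1}(S(f)).
\end{equation}
The following criterion is proved by the method of quasianalytic continuation of
\cite[\S4]{BBB}.

\begin{lemma}\label{lem:crit}
In this situation, let $x_j\to a\in U$, where $x_j\notin S(f)$. If the sequence
$\p^\be f(x_j)$ is bounded for each $\be$, then $a\notin S(f)$.
\end{lemma}

\begin{proof}
After shrinking $U$ and prolonging $\vp$, we can assume that $\Delta$ and $\vp^*\cI_a$
are locally monomials, up to units. Passing to a subsequence, we can assume that the
Taylor series $\hat f_{x_j}$ converge coefficientwise to a formal series $T$ centred at
$a$, and that $x_j=\vp(b_j)$ with $b_j$ convergent. Put
$$
B=\{b\in\vp^{-1}(a):\hat g_b=T\circ\hat\vp_b\}.
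$$
By the chain rule, $B$ is closed and contains $\lim b_j$.

Let $b\in B$, and take a cube centred at $b$ on which a monomial $\theta$ generates
$\vp^*\cI_a$. Let $T_k$ be the part of $T$ of degree $<k$. Then $\theta^k$ divides the
Taylor series of $g-T_k\circ\vp$ at $b$. By Lemma \ref{lem:basic}(2), it divides this
function on the whole cube, for every $k$. So $B$ is open in $\vp^{-1}(a)$. The fibres of
a tower are connected; hence $B=\vp^{-1}(a)$.

At each $b\in B$, the computation giving \eqref{eq:gbeta} shows that the Taylor series of
$g_\be$ is $\hat\Delta_b^{2|\be|}(\p^\be T)\circ\hat\vp_b$. By Lemma \ref{lem:basic}(2),
$g_\be/\Delta^{2|\be|}$ is of class $\cQ$ on a cube about $b$ which does not depend on
$\be$. Let $\Sigma$ be the set of critical values of $\vp$. By properness, there is a
ball $V$ about $a$ such that every $\p^\be f$ is bounded on $V\setminus\Sigma$.

Now $\Sigma$ is a countable union of smooth images of manifolds of dimension at most
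$n-2$, so any cone over $\Sigma$ has measure zero. Two points of $V\setminus\Sigma$ can
therefore be joined in $V\setminus\Sigma$ by a broken line of length at most twice their
distance. So each $\p^\be f$ is Lipschitz on $V\setminus\Sigma$ and extends continuously
to $V$. The fundamental theorem of calculus holds for these extensions on a dense set of
segments, hence on all segments. Since $f$ is continuous, it is $\cC^\infty$ on $V$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

After a Tschirnhaus transformation and division by a monomial, a root is no longer a
globally defined function. It is a section of a bundle of affine lines, and we carry out
the induction in that generality.

\begin{definition}
Let $\cA$ be a dense set of arcs in $M$. A \emph{presentation} on $M$ is a family of
\emph{charts} $(V_\la,g_\la,G_\la)$, where the open sets $V_\la$ cover $M$, such that:
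\begin{enumerate}
\item $g_\la:V_\la\to\IR$ is continuous and $\cA$-smooth;
\item $G_\la$ is of class $\cQ$ near the graph of $g_\la$, vanishes on the graph, and is
$y$-regular at each of its points;
\item locally on $V_\la\cap V_\mu$, there are $\cQ$-functions $A,B,u$ of $x$, with $A$
and $u$ units, such that
$$
g_\mu=Ag_\la+B,\qquad G_\mu(x,Ay+B)=u\,G_\la(x,y)\ \text{ near the graph of }g_\la.
$$
\end{enumerate}
The \emph{order} $\nu(x)$ of the presentation is the order of $y$-regularity of $G_\la$
at $(x,g_\la(x))$. It is independent of $\la$ and upper-semicontinuous.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) holds because
arcs lift to towers. Assume (2). In each application of Theorem \ref{thm:res} below, $E$
is the exceptional divisor accumulated so far.

\medskip\noindent\emph{Step I. Construction of a presentation.}
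Let $\cI$ be the ideal on $U$ generated by the functions $G(\cdot,y)$, $y\in\IR$. We
first check that $f$ is continuous at each $a\notin V(\cI)$. The zeros of $G(a,\cdot)$
are isolated. So, for small $\ep>0$, there is a ball about $a$ on which
$G(x,f(a)\pm\ep)\neq0$. On each radius of this ball, $f$ is continuous and omits the
values $f(a)\pm\ep$. Hence $|f-f(a)|<\ep$ on the ball.

Let $\s_0:M\to U$ be the principalization of $\cI$. Put $g=f\circ\s_0$ and
$D=V(\s_0^*\cI)$, and let $\cA$ be the set of lifts of polynomial arcs. Then $\cA$ is
dense, by Lemma \ref{lem:dense}, and $g$ is $\cA$-smooth and continuous outside $D$.

Given $a\in M$, take a cube $V$ centred at $a$ on which $\s_0^*\cI=(x^\theta)$. Dividing
by one coordinate at a time, we get
$$
G(\s_0(x),y)=x^\theta G_V(x,y),\qquad G_V\in\cQ(V\times\IR).
$$
The functions $G_V(\cdot,y)$ generate the unit ideal, so $G_V$ is $y$-regular everywhere.
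By Lemma \ref{lem:limit}, $g$ has a limit at $a$ in each open orthant. An arc of $\cA$
that enters the orthant from $a$ shows that this limit is $g(a)$. Thus $g(x)\to g(a)$ as
$x\to a$ outside $D$. Since this holds for every $a$ and $D$ is nowhere dense, $g$ is
continuous. The charts $(V,g,G_V)$ therefore form a presentation.

\medskip\noindent\emph{Step II. Reduction of the order.}
Consider a presentation on a manifold $M$ with $\nu\le d$, where $d\ge2$. Let $Z$ be the
closed set $\{\nu=d\}$. Near a point $a\in Z\cap V_\la$, the equation
$\p_y^{d-1}G_\la=0$ defines a $\cQ$-function $y=\vp(x)$ with $\vp(a)=g_\la(a)$. The
function $F(x,y)=G_\la(x,\vp(x)+y)$ has the form \eqref{eq:F}, and $h=g_\la-\vp$ is a
root of $F$.

Near $a$, we have
$$
Z=\{c_0=\cdots=c_{d-2}=0\}\subset\{h=0\}.
$$
Indeed, at a point of $Z$, $g_\la$ satisfies the equation defining $\vp$, so $h=0$, and
then the $c_i$ vanish. Conversely, where these $c_i$ vanish, $\rho h^d=0$; so $h=0$ and
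$\nu=d$.

A change of chart replaces $\vp$ by $A\vp+B$, $h$ by $Ah$, and $c_i$ by $uA^{-i}c_i$.
Consequently, the ideals $\fa$ and $\fb$ of \eqref{eq:ideals} are well defined near $Z$.
Their zero set is $Z$, so they extend to $M$ as the unit ideal outside $Z$.

The set where $\fa$ has zero stalk is open and closed, by Lemma \ref{lem:basic}(1). On
this set $g_\la=\vp$ is of class $\cQ$, and we replace $G_\la$ by $y-g_\la$, which has
order $1$. We can thus assume that $\fb$ has no zero stalk.

Let $\s:M'\to M$ be the principalization of $\fb$, and put $D=\s^{-1}(Z)$. Let $\cA'$
consist of the lifts of members of $\cA$ that are not contained in $D$; it is dense, by
Lemma \ref{lem:dense}. We use the same letters for functions on $M$ and their pull-backs.

At each $b\in D$, Lemma \ref{lem:key} provides a monomial $\theta_b=x^\g$ and a function
$F'_b$. The relation $|\theta_b|\asymp|h|+|\fa|$ shows that $\theta_b$ vanishes exactly
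on $D$, and determines its exponents along the components of $D$. So $\theta_b$ is
independent of the chart up to a unit, and $\theta_{b'}/\theta_b$ is a unit at $b'$, for
all $b'\in D$ near $b$. By Lemma \ref{lem:key}(3), $h/\theta_b$ has a finite limit at
each such $b'$. It therefore extends to a continuous function $g'_b$ near $b$. Along an
arc of $\cA'$, $g'_b$ is continuous and is the quotient of a $\cC^\infty$ function by a
power of $t$. Hence $g_b'$ is $\cA'$-smooth.

Take the charts given by $(g'_b,F'_b)$ on small neighbourhoods of the points $b\in D$,
together with the old charts on $M'\setminus D$. They are compatible outside $D$, where
the monomials are units. They are compatible at points of $D$, because there $h$,
$\theta_b$ and the $c_i$ are well defined up to units, and hence so is the generator
$x^\delta$ of $(c_i\theta_b^i)_{i\le d}$. We have obtained a presentation on $M'$ with
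$\nu\le d-1$. Near $b$, the old and new roots are related by
\begin{equation}\label{eq:back}
g_\la=\vp+\theta_b\,g'_b.
\end{equation}

\medskip\noindent\emph{Step III. Conclusion.}
Let $W\Subset U$ be open. Over $W$, the order of the presentation of Step I is bounded by
some $d$. Apply Step II over $W$ with $d,d-1,\ldots,2$, in turn. The final presentation
has order $1$, so its roots are of class $\cQ$, by the implicit function theorem. By
\eqref{eq:back}, so is the pull-back of $f$.

The ideals used in Step II do not change if compatible charts are added. The step
commutes with restriction to open subsets, and has no effect where $\nu<d$. The locally
finite towers obtained for different $W$ and $d$ therefore agree on overlaps. They glue
to the required $\s:U'\to U$.
\end{proof}

\section{Preserving the smooth locus}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. Shrinking $U$, we fix a tower
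$\vp:X\to U$ such that $f\circ\vp$ is of class $\cQ$. Put $S=S(f)$. For a tower
$\pi:N\to W$ over an open set $W\subset U$, put $S_N=S(f\circ\pi)$, and let $\Crit\pi$ be
the set of critical points of $\pi$. A $\cQ$-mapping over $W$ from an open subset of $N'$
to $N$ sends points of $S_{N'}$ to points of $S_N$.

We call an admissible tower $\tau:P\to W$ \emph{economical} if its exceptional divisor
$E_P$ lies over $S$. In this case, let $A_P$ be the union of the components of $E_P$ that
meet $S_P$, and put $T_P=S_P\cup A_P$. This is a closed subset of $\tau^{-1}(S)$.

\begin{definition}
A tower $\pi:N\to W$ is \emph{attainable} if, for every open $W'\Subset W$, there are an
economical tower $\tau:P\to W'$ and a $\cQ$-mapping $\la$ from a neighbourhood of $T_P$
to $N$, such that $\pi\circ\la=\tau$.
\end{definition}

The identity is attainable. If an attainable tower factors through $N$, then $N$ is
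attainable. A pair $(P,\la)$ as above can be restricted over smaller open sets, so $N$ is
attainable if and only if its restriction over every open $W'\Subset W$ is. We will show
that every tower is attainable. The divisor $A_P$ is included in the definition to ensure
that the centres constructed in the next proof are closed.

\begin{lemma}\label{lem:attain}
Let $\pi:N\to W$ be attainable, and let $C\subset N$ be a centre. Suppose that either
\emph{(i)} $C\cap S_N=\emptyset$, or \emph{(ii)} $C\subset\pi^{-1}(S)\cup\Crit\pi$. Then
$\Bl_CN$ is attainable.
\end{lemma}

\begin{proof}
Given $W'\Subset W$, choose $W'\Subset W_1\Subset W$, an economical tower
$\tau:P\to W_1$, and a lift $\la:\Omega\to N$ on an open set $\Omega\supset T_P$. We will
shrink $W_1$ finitely many times, keeping $W'\Subset W_1$. Put $A=A_P$ and
$\cJ=\la^*\cI_C$. Outside $E_P$, $\tau$ is a local diffeomorphism; so $\la$ is too, and
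takes values outside $\Crit\pi$. In particular, $\cJ$ has no zero stalk. By Remark
\ref{rem:lift}(1), it suffices to prolong $P$ to an economical tower $P''$ such that the
pull-back of $\cJ$ is defined and principal near $T_{P''}$.

There is an open set $\Omega_0$ such that
$$
S_P\subset\Omega_0\subset\Omega,\qquad V(\cJ)\cap\Omega_0\subset T_P.
$$
In case (i), take $\Omega_0=\Omega\setminus V(\cJ)$. In case (ii), a point of
$V(\cJ)\setminus E_P$ lies over $S$, and hence belongs to $S_P$; so we remove from
$\Omega$ the components of $E_P$ that miss $S_P$.

Choose an open set $\Omega_1\supset S_P$ whose closure lies in $\Omega_0$. Near the
frontier $\p\Omega_1$, we have $V(\cJ)\subset A$. By Remark \ref{rem:lift}(3) and
compactness, after shrinking $W_1$ there is $k$ such that
\begin{equation}\label{eq:loj}
|\cI_A|^k\lesssim|\cJ|\quad\text{near every point of }\p\Omega_1.
\end{equation}

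\smallskip\noindent\emph{Principalization near the singular locus.}
The ideal $\cJ+\cI_A^k$ extends to $P$ as the unit ideal outside $A$. Principalize it,
and write the pull-back of $\cJ$ as the product of the resulting principal ideal and an
ideal $\cJ_1$. By \eqref{eq:loj}, $|\cJ_1|\gtrsim1$ near the inverse image of
$\p\Omega_1$. There is therefore a globally defined ideal equal to $\cJ_1$ over
$\Omega_1$ and to $(1)$ elsewhere. Principalize this ideal as well, and call the result
$P'$.

All the centres used lie over $T_P$. So $P'$ is economical and $T_{P'}$ lies over $T_P$.
On the inverse image of $\Omega$, the pull-back of $\cJ$ is the product of a locally
principal ideal and an ideal $\cJ_2$ which equals $(1)$ over $\Omega_1$. In particular,
$V(\cJ_2)\cap S_{P'}=\emptyset$.

\smallskip\noindent\emph{Principalization near the divisor.}
Let $H_1,\ldots,H_s$ be the components of $A_{P'}$ that meet the inverse image of
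$\overline{W'}$. Shrink $W_1$ so that the others disappear. Apply Lemma \ref{lem:hyp}
successively to the strict transforms of $H_1,\ldots,H_s$ and the pull-backs of $\cJ_2$,
and call the result $P''$.

The new centres lie over $A_{P'}\cap V(\cJ_2)$. Hence $P''$ is economical, and none of
the new exceptional divisors meets $S_{P''}$. Thus $T_{P''}$ lies in the union of the
inverse image of $S_{P'}$ and the strict transforms of the $H_i$. The pull-back of $\cJ$
is principal near this union.
\end{proof}

It remains to treat a centre along which $f$ is smooth at some points but not at others.
Such centres are also the issue in \cite[\S\S3--4]{KP}. We separate them from the singular
locus by repeated blowing up, in the manner of N\'eron desingularization.

\begin{lemma}\label{lem:separate}
Let $\pi:N\to W$ be a tower, and let $C\subset N$ be a connected centre not contained in
$\pi^{-1}(S)\cup\Crit\pi$. Over every open $W'\Subset W$, there is a tower $N''\to N$,
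whose centres are nowhere dense subsets of the successive strict transforms of $C$, such
that the final strict transform $C''$ is disjoint from $S_{N''}$.
\end{lemma}

\begin{proof}
Choose $z_0\in C\setminus(\pi^{-1}(S)\cup\Crit\pi)$, and a connected open set
$C_0\Subset C$ containing $z_0$ and $C\cap\pi^{-1}(\overline{W'})$. All the towers below
are constructed over suitable neighbourhoods of the compact set
$\overline{W'}\cup\pi(\overline{C_0})$.

\smallskip\noindent\emph{The derivatives of $f$ along $C$.}
For $w\in\IR^n$, put $\psi(z,t)=\pi(z)+tw$. This maps a neighbourhood of the hypersurface
$H=C\times\{0\}$ of $C\times\IR$ to $U$. The images of the centres of $\vp$ form a closed
set $\Sigma$ of measure zero. By Fubini's theorem, we can choose $w$ so that
$\psi^{-1}(\Sigma)$ has measure zero.

Apply Lemma \ref{lem:hyp} to $H$ and the pull-back of the ideal of the first centre of
$\vp$. Then $\psi$ lifts through the first blowing-up, near the strict transform of $H$.
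Repeat this for the other centres, and finally for the Jacobian ideal $(\Delta)$ of
$\vp$. None of the pull-backs has a zero stalk, by the choice of $w$. We obtain a lift
$\mu$ of $\psi$ to $X$, defined near the strict transform $H'$, such that
$$
\Delta\circ\mu=t^mz^\g\cdot\text{unit}
$$
in suitable local coordinates $(z,t)$ with $H'=\{t=0\}$. The monomials $z^\g$ define a
finite sum $\sum\g_iD_i$, where the $D_i$ are closed smooth hypersurfaces of $H'$ with
normal crossings.

The centres just used lie in the strict transforms of $H\cong C$, so we can blow up $N$
with the same centres. This gives a tower $\pi':N'\to W$ (with $W$ shrunk), in which the
strict transform $C'$ of $C$ is identified with $H'$. On $H'$ we have
$\vp\circ\mu=\pi'$. The part $C_0'$ of $C'$ over $C_0$ is connected.

By \eqref{eq:gbeta}, $t^{2m|\be|}$ divides $g_\be\circ\mu$ at the points of $H'$ over
$z_0$. A change of chart of $X$ multiplies $g_\be$ by a unit, so Lemma
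\ref{lem:basic}(3) gives the same divisibility all along $C_0'$. Divide, and set $t=0$.
We find that, locally on $C_0'$,
\begin{equation}\label{eq:mero}
z^{2|\be|\g}\,(\p^\be f)(\pi'(z))=q_\be(z)\quad\text{whenever }\pi'(z)\notin S,
\end{equation}
where each $q_\be$ is of class $\cQ$.

\smallskip\noindent\emph{Clearing the denominators.}
Blowing up $N'$ along $D_i\subset C'$ induces an isomorphism from the strict transform of
$C'$ to $C'$. Do this $2\g_i$ times, for each $i$. Let $\pi'':N''\to W$ be the resulting
tower, and identify $C''$ with $C'$. In coordinates $(z,v)$ with $C'=\{v=0\}$, the
mapping $N''\to N'$ is given near $C''$ by $(z,v)\mapsto(z,z^{2\g}v)$. Hence
$$
\pi''(z,v)=\pi'(z)+z^{2\g}R(z,v),
$$
where $R$ is of class $\cQ$ and $R(z,0)=0$.

Put $Y=\{z\in C_0':\pi'(z)\notin S\}$. For $z\in Y$, \eqref{eq:mero} shows that the
Taylor series of $f\circ\pi''$ in $v$ is obtained by expanding
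$$
\sum_\be\frac{q_\be(z)}{\be!}\,R(z,v)^\be.
$$
Each of its coefficients involves only finitely many $\be$, and so is the restriction to
the open set $Y$ of a $\cQ$-function of $z$. Every partial derivative of $f\circ\pi''$ is
therefore bounded along any sequence in $Y$ that converges in $C_0'$. By Remark
\ref{rem:lift}(2), Lemma \ref{lem:crit} applies to $f\circ\pi''$ in charts of $N''$. So
the closure of $Y$ in $C'_0$ lies in the open set $Y^*=C_0'\setminus S_{N''}$.

On the other hand, $Y^*\setminus\Crit\pi''\subset Y$. The set $C'\cap\Crit\pi''$ is
nowhere dense in $C'$, because $C\cap\Crit\pi$ is nowhere dense in $C$, by Lemma
\ref{lem:basic}(1), and the centres are nowhere dense in the strict transforms of $C$.
Thus $Y$ is dense in $Y^*$. It follows that $Y^*$ is open, closed and nonempty, so
$Y^*=C_0'$. Restriction over $W'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
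We prove the following assertion by induction on $k$: if $\pi:N\to W$ is an attainable
tower over any open $W\subset U$, and $C\subset N$ is a centre of dimension at most $k$,
then $\Bl_CN$ is attainable. For $k=-1$, the centre is empty.

Let $k\ge0$. Only finitely many components of $C$ meet the inverse image of a given
$W'\Subset W$, and they can be blown up one at a time. So we can assume that $C$ is
connected. If $C\subset\pi^{-1}(S)\cup\Crit\pi$, apply Lemma \ref{lem:attain}(ii).

Otherwise, given $W'\Subset W$, take $N''$ as in Lemma \ref{lem:separate}. The centres of
$N''\to N$ have dimension less than $k$, so $N''$ is attainable, by induction. By Lemma
\ref{lem:attain}(i), $\Bl_{C''}N''$ is attainable. The pull-back of $\cI_C$ to $N''$ is
the product of $\cI_{C''}$ and a locally principal ideal. Hence $\Bl_{C''}N''$ factors
through $\Bl_CN$, which is therefore attainable over $W'$. Since $W'$ is arbitrary, the
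induction is complete.

In particular, $X$ is attainable. Given $W\Subset U$, let $\tau:P\to W$ and $\la$ be as
in the definition. Near $S_P$, the function $f\circ\tau=(f\circ\vp)\circ\la$ is
$\cC^\infty$. So $S_P$ is empty.
\end{proof}

\section{Examples in Denjoy-Carleman classes}\label{sec:ex}

Let $(M_k)$ be a sequence of positive numbers such that $M_{k+1}/M_k$ is nondecreasing.
The corresponding Denjoy-Carleman class $\cQ$ consists of the $\cC^\infty$ functions that
locally satisfy bounds $|\p^\al f|\le AB^{|\al|}\al!\,M_{|\al|}$. It contains the analytic
functions. We assume that $\cQ$ satisfies the axioms of Section \ref{sec:quasian} and is
not the analytic class, so that $M_{k+1}/M_k\to\infty$.

Our examples are sums of rational functions concentrated at a sequence of points that
quasianalytic arcs avoid. This device is due to Jaffe \cite{J}; see also \cite{BBK}, on
the loss of regularity in blowing down.

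\begin{lemma}\label{lem:bumps}
Let $\psi:X\to\IR^n$ be a proper analytic mapping, where $n\ge2$. Let $p_j$, $j\geq1$, be
distinct nonzero points tending to $0$, each with a single preimage $b_j$, and suppose
that $|d(x_1\circ\psi)(b_j)|=O(e^{-j})$. Let $B_j$ be closed balls centred at the $p_j$.
Then there are $f\in\cC^\infty(\IR^n)$ and integers $k_j>j$ such that:
\begin{enumerate}
\item $f\circ\psi$ and $f|_{\IR^n\setminus\{0\}}$ are of class $\cQ$;
\item $|\p^\al f|\le\al!\,M_{|\al|}$ outside $\bigcup B_j$, for all $\al$;
\item $|\p_1^{k_j}f(p_j)|\ge(e^j/3)^{k_j}k_j!\,M_{k_j}$, for $j\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_j=e^{-j}$. Shrink the balls so that they are disjoint, their radii $s_j$ tend to
$0$, and $|d(x_1\circ\psi)|\lesssim r_j$ on $\psi^{-1}(B_j)$, uniformly in $j$. Choose
even integers $k_j>j$ so large that $\rho_j=M_{k_j}/M_{k_j+1}$ satisfies
$\rho_j\le r_j^j$ and $2n\rho_j\le r_js_j$. Since the ratios $M_{l+1}/M_l$ are
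nondecreasing, $M_l\rho_j^l$ is smallest when $l=k_j$. Define
$$
f_j(x)=\frac{2^{-j-1}M_{k_j}\rho_j^{k_j}}{1+\rho_j^{-2}q_j(x-p_j)},\qquad
q_j(x)=\frac{x_1^2}{r_j^2}+x_2^2+\cdots+x_n^2 .
$$
At a complex point $\xi+i\eta$, the real part of the denominator is
$1+\rho_j^{-2}(q_j(\xi-p_j)-q_j(\eta))$. This is at least $1/2$ on the following complex
polydiscs:
\begin{itemize}
\item[(a)] those of radius $\rho_j$ centred at real points outside $B_j$;
\item[(b)] those of polyradius $(r_j\rho_j/n,\rho_j/n,\ldots,\rho_j/n)$ centred at any
real point.
\end{itemize}
On these polydiscs, $|f_j|\le2^{-j}M_l\rho_j^l$ for every $l$. Cauchy's inequalities give
\begin{align}
|\p^\al f_j|&\le2^{-j}\al!\,M_{|\al|}&&\text{on }\IR^n\setminus B_j,\label{eq:out}\\
|\p^\al f_j|&\le2^{-j}\al!\,M_{|\al|+1}(n/r_j)^{|\al|}\rho_j&&\text{on }\IR^n.\notag
\end{align}
By the second bound, $f=\sum f_j$ is $\cC^\infty$. The first gives (2). It also shows
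that $f$ is of class $\cQ$ outside $0$, where the family of balls is locally finite.

Let $L$ be a compact subset of a chart of $X$, and extend $\psi$ holomorphically near $L$.
There is $c>0$, independent of $j$, such that $\psi$ maps the polydisc of radius
$c\rho_j$ about any $b\in L$ into a polydisc of type (a) if $\psi(b)\notin B_j$, and of
type (b) if $\psi(b)\in B_j$. Indeed, $\psi$ varies there by $O(c\rho_j)$; in the second
case, its first component varies by $O(cr_j\rho_j+c^2\rho_j^2)$, and $\rho_j\le r_j$.
Hence $|\p^\al(f_j\circ\psi)|\le2^{-j}c^{-|\al|}\al!\,M_{|\al|}$ on $L$. This proves (1).

Finally, for $k=k_j$, we have
$$
|\p_1^kf_j(p_j)|=2^{-j-1}e^{jk}k!\,M_k\ge(e^j/2)^kk!\,M_k.
$$
By \eqref{eq:out}, the other terms contribute at most $k!\,M_k$ at $p_j$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For $k\in\IN$, put
$$
\omega_k(x)=(x_n^kx_1,\ldots,x_n^kx_{n-1},x_n).
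$$
In both examples, $f$ will be given by Lemma \ref{lem:bumps}, with $p_j=(p_j',1/j)$ and
$|p_j'|\le e^{-j}$. For fixed $k$, the points $\omega_k^{-1}(p_j)$ then tend to $0$. At
these points,
$$
|\p_1^{k_j}(f\circ\omega_k)|\ge\big(e^j/(3j^k)\big)^{k_j}k_j!\,M_{k_j}.
$$
Therefore
\begin{equation}\label{eq:notQ}
f\circ\omega_k\text{ is not of class $\cQ$ near $0$, for any }k.
\end{equation}

(1) Take $n=2$, $\psi(u,v)=(u^3,v)$ and $p_j=(e^{-3j},1/j)$, and let $B_j$ have radius
$e^{-3j}/2$. The graph of $f$ is the image of the proper $\cQ$-mapping
$(\psi,f\circ\psi)$.

To see that $f$ is arc-quasianalytic, we need only consider arcs $\g=(\g_1,\g_2)$ with
$\g(0)=0$. If $\g_1\equiv0$, then $\g$ misses every $B_j$. Otherwise, by quasianalyticity,
$|\g_1|\ge|\g_2|^m$ near $t=0$, for some $m$. But $|x_1|<|x_2|^m$ on $B_j$ for all large
$j$, and no $B_j$ contains $0$. So, in either case, $\g$ misses $\bigcup B_j$ near $t=0$.
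The Fa\`a di Bruno estimate for composition in $\cQ$ \cite[\S4]{BMsel} uses bounds on the
derivatives of the outer function only at points of the image of the inner one. By Lemma
\ref{lem:bumps}(2), $f\circ\g$ is therefore of class $\cQ$.

In a locally finite covering in the sense of \cite{BMV}, each compact set is a finite
union of images of compact sets. So a subsequence of $(p_j)$ lifts to a convergent
sequence in one member $\pi$ of the covering. On a surface, a local blowing-up is an
isomorphism near the limit of such a sequence, unless it blows up the limit point itself.
By induction on the number of blowings-up, $\pi$ has the form $\omega_k$ in coordinates
centred at the limit point. By \eqref{eq:notQ}, $f\circ\pi$ is not of class $\cQ$.

\smallskip
(2) Take $n=3$ and $p_j=(0,e^{-j},1/j)$, and let $\psi$ be the blowing-up of the
$x_3$-axis. In the chart $\psi(u,v,x_3)=(uv,u,x_3)$, we have
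$d(x_1\circ\psi)(b_j)=e^{-j}dv$. So Lemma \ref{lem:bumps} applies, and $f\circ\psi$ is of
class $\cQ$.

By \eqref{eq:notQ}, it remains to show that, for any tower with centres over $0$, some
$\omega_k$ lifts to the tower near $0$. Suppose that $\omega_k$ lifts through the first
few blowings-up, and let $\cJ$ be the pull-back of the ideal of the next centre. Then
$V(\cJ)\subset\{x_3=0\}$, so the restriction of $\cJ$ to the $x_3$-axis has finite order
$m$ at $0$. For each germ $h\in\cJ$, there are germs $h_1,h_2$ such that
$$
h\circ\omega_m=h(0,0,x_3)+x_3^m(x_1h_1+x_2h_2).
$$
Hence $\omega_m^*\cJ=(x_3^m)$ at $0$. By Remark \ref{rem:lift}(1),
$\omega_{k+m}=\omega_k\circ\omega_m$ lifts through the next blowing-up, as required.
\end{proof}

\end{document}
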